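\documentclass[10pt]{article}
\usepackage{a4wide,amssymb,amsmath}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\def\der{\partial}
\def\s{\sigma}
\def\f{\varphi}
\def\ra{\rightarrow}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\mG{\mathbb{G}}
\def\Aut{{\rm Aut}}
\def\Der{{\rm Der}}
\def\Spec{{\rm Spec}\,}
\def\PGL{{\rm PGL}}
\def\ad{{\rm ad}}
\def\id{{\rm id}}
\def\ga{\mathfrak{a}}
\def\gb{\mathfrak{b}}
\def\gc{\mathfrak{c}}
\def\gog{\mathfrak{g}}
\def\gm{\mathfrak{m}}
\def\gq{\mathfrak{q}}
\def\gx{\mathfrak{x}}
\def\gsl{\mathfrak{sl}}

\begin{document}

\title{Automorphisms and endomorphisms of the Lie algebra of derivations of a polynomial algebra over a commutative ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a commutative ring. We show that all automorphisms of the Lie algebra $\Der_K(K[x_1,\ldots,x_n])$ come from polynomial automorphisms if and only if $n\geq 3$, or $n=2$ and $K$ has no $2$-torsion, or $n=1$ and $K$ has no $6$-torsion. In the same range all endomorphisms are found. This is deduced from a description of the homomorphisms between Lie rings of vector fields of equal rank, valid in every characteristic. The exceptional automorphism groups are computed.
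\end{abstract}

\section{Introduction}

All rings other than Lie rings and matrix rings are commutative and unital, $K$ is an arbitrary nonzero ring, and $n\geq1$. We write:
\begin{itemize}
\item $P_n:=K[x_1,\ldots,x_n]$ and $G_n(K):=\Aut_K(P_n)$,
\item $D_n(K):=\Der_K(P_n)=\bigoplus_iP_n\der_i$, and $\mG_n(K)$ for the automorphism group of this Lie $K$-algebra,
\item $L_d$ for the span of the $x^\alpha\der_i$ with $|\alpha|=d+1$, so that $D_n(K)=\bigoplus_{d\geq-1}L_d$,
\item $H_i:=x_i\der_i$, $E:=H_1+\cdots+H_n$, and $\epsilon_1,\ldots,\epsilon_n$ for the standard basis of $\Z^n$,
\item $\nu_1:=6$, $\nu_2:=2$, and $\nu_n:=1$ for $n\geq3$.
\end{itemize}
A $K$-algebra endomorphism $\s$ of $P_n$ is a {\em Keller endomorphism} if its Jacobian is a unit. There are then unique $\der_i'\in D_n(K)$ with $\der_i'(\s(x_j))=\delta_{ij}$, and $\s_*:f\der_i\mapsto\s(f)\der_i'$ is an endomorphism of $D_n(K)$. For $\s\in G_n(K)$ we have $\s_*(X)=\s X\s^{-1}$. If $\s_*$ fixes all $\der_i$ and $H_i$ then $\s=\id$. So we regard $G_n(K)$ as a subgroup of $\mG_n(K)$.

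Bavula \cite{Bav} proved that $\mG_n(K)=G_n(K)$ when $K$ is a field of characteristic zero. Our main result gives the exact range of this equality and covers non-invertible maps as well.

\begin{theorem}\label{main}
The following statements are equivalent.
\begin{enumerate}
\item $\mG_n(K)=G_n(K)$.
\item Every endomorphism of the Lie $K$-algebra $D_n(K)$ equals $e\s_*$ for an idempotent $e\in K$ and a Keller endomorphism $\s$.
\item $\nu_n$ is not a zero divisor in $K$.
\end{enumerate}
\end{theorem}

So statements 1 and 2 hold for all $K$ if $n\geq 3$, and for all $n$ if $K=\Z$.

\medskip
{\bf Homomorphisms of Lie rings of vector fields}. A {\em Lie--Rinehart pair} $(A,W)$ consists of a ring $A$ and an $A$-module $W$ which is a Lie ring acting on $A$ by derivations, with $(fX)(g)=fX(g)$ and $[X,fY]=X(f)Y+f[X,Y]$. We call it a {\em Witt pair of rank $n$} if $W$ is finitely generated projective of rank $n$ and its dual $W^*$ is generated by the forms $df:X\mapsto X(f)$. Examples are $(A,\Der_K(A))$ for a smooth $K$-algebra $A$ of relative dimension $n$, the vector fields on a smooth $n$-manifold, and the modular Lie algebras of Cartan type $W$.

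\begin{theorem}\label{hom}
Let $(A,W)$ be a Witt pair of rank $n$, let $(B,V)$ be a Lie--Rinehart pair with $V$ finitely generated projective of rank at most $n$ at every prime, and let $\f:W\ra V$ be a homomorphism of Lie rings. Suppose that $\nu_n$ is not a zero divisor in $B$. If $n=1$, suppose also that $2\in B^*$ or that $\f(W)$ generates the $B$-module $V$. Then there are an idempotent $e\in B$ and a ring homomorphism $\s:A\ra eB$ such that
$$\f(fX)=\s(f)\f(X),\qquad \f(X)(\s(f))=\s(X(f))\qquad(f\in A,\ X\in W),$$
and $\f$ induces an isomorphism $eB\otimes_AW\ra eV$.
\end{theorem}

The map $\f$ is not assumed to be linear over any ground ring, and the rings need not be Noetherian or reduced. The bound on the rank is sharp, as the homomorphism $D_n(K)\ra D_{n+1}(K)$, $X\mapsto X+{\rm div}(X)H_{n+1}$, shows.

\begin{corollary}\label{cor}
Let $n\geq m\geq1$.
\begin{enumerate}
\item Let $\nu_n\in K^*$, and let $A$, $B$ be smooth $K$-algebras of relative dimensions $n$, $m$. If $m<n$, every Lie $K$-algebra homomorphism $\Der_K(A)\ra\Der_K(B)$ is zero. If $m=n$, these homomorphisms correspond bijectively to \'etale $K$-morphisms from open and closed subschemes of $\Spec B$ to $\Spec A$.
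\item Let $(A,W)$, $(B,V)$ be Witt pairs of ranks $n$, $m$, where $B\neq0$ and $\nu_n$ is not a zero divisor in $B$. Then every Lie ring isomorphism $W\ra V$ is induced by a ring isomorphism $A\ra B$.
\end{enumerate}
\end{corollary}

{\it Structure of the proof}. (i) The map $\f$ extends to a $B$-linear map $\pi:B\otimes W\ra V$ whose kernel is a Lie subalgebra. So the task is to find the subalgebras with projective quotient of rank $n$.

(ii) In $D_n$ over a field such a subalgebra is a complement of $L_{-1}$ (Lemma \ref{count}). Over any ring, a subalgebra complementary to $L_{-1}$ is the isotropy subalgebra of a point, up to $\nu_n$-torsion (Lemma \ref{chart}).

(iii) Localization carries this over to all Witt pairs over a field (Proposition \ref{field}).

(iv) Over a local ring, the obstruction is a finitely generated proper ideal $\ga$ with $\ga=\ga^2$, so it vanishes (Theorem \ref{iso}).

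(v) Locally on $\Spec B$, the map $\pi$ is either zero or onto. This gives $e$.

(vi) A nonzero element of $K$ killed by $\nu_n$ produces an automorphism outside $G_n(K)$.

\medskip
{\bf The exceptional groups}. For a ring $Z$ put $\PGL_m(Z):=\Aut_Z(M_m(Z))$.

\begin{theorem}\label{exc}
Let $p$ be a prime dividing $\nu_n$, let $pK=0$, and put $Z:=K[x_1^p,\ldots,x_n^p]$. Then $\mG_n(K)\simeq\Gamma\rtimes\Aut_K(Z)$, where
$$\Gamma=\begin{cases}Z\rtimes Z^*&\text{if }(n,p)=(1,2),\\ \PGL_2(Z)&\text{if }(n,p)=(1,3),\\ \PGL_3(Z)\rtimes C&\text{if }(n,p)=(2,2).\end{cases}$$
Here $C$ is the group of locally constant functions $\Spec K\ra\Z/2\Z$, acting by transposition.
\end{theorem}

\begin{theorem}\label{all}
Let $n\leq2$ and $I:=\{a\in K\,|\,\nu_na=0\}$.
\begin{enumerate}
\item Reduction modulo $I$ defines a homomorphism $\rho:\mG_n(K)\ra G_n(K/I)$.
\item $\ker\rho\simeq\ker\big(\mG_n(\widetilde K)\ra\mG_n(K/\nu_nK)\big)$, where $\widetilde K:=(K/\nu_nK)\oplus I$ has the product $(a,s)(b,t)=(ab,at+bs+st)$.
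\item If $I$ is nil then $\mG_n(K)=G_n(K)\cdot\ker\rho$. If $I\cap\nu_nK=0$, for example if $K$ is reduced, then $\mG_n(K)$ is the fibre product of $G_n(K/I)$ and $\mG_n(K/\nu_nK)$ over $\mG_n(K/(I+\nu_nK))$.
\end{enumerate}
\end{theorem}

A ring killed by $\nu_n$ is a product of rings to which Theorem \ref{exc} applies. Hence these theorems describe $\mG_n(K)$ for every $n$ over all fields, all reduced rings and all Artinian rings. For the remaining rings with $n\leq2$ and $I\neq 0$ we do not determine the image of $\rho$.

\medskip
{\bf Earlier work}. The idea of recovering points from subalgebras goes back to Pursell and Shanks \cite{PS} and Grabowski \cite{Gr}. In characteristic zero, the equality $\mG_n(K)=G_n(K)$ was announced by Rudakov \cite{Ru}; see also Siebert \cite{Si} and Kraft and Regeta \cite{KR}.

Two results are closest to ours. Skryabin \cite{Sk88} proved a very general algebraic Pursell--Shanks theorem for {\em isomorphisms} of Lie rings of derivations; its characteristic zero form is stated in \cite[Theorem 1]{GP}, and the modular case is also treated in \cite{Sk87}. We claim no novelty for isomorphisms when $6$ is invertible. Han and Su \cite{HS} found all endomorphisms of $D_n(\mathbb C)$, by an argument that uses simplicity and division by arbitrary integers. The present paper adds arbitrary homomorphisms over arbitrary rings, including characteristics $2$ and $3$, the exact criterion of Theorem \ref{main}, and the exceptional groups.

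For Lie algebras of derivations that are modules over the ring, see also \cite{Sk04}. The identity (\ref{id}) below is a standard tool, and a recovery of the module structure from brackets similar to Lemma \ref{part} appears in \cite[Appendix A]{Bo}. The exceptions arise from the classical isomorphisms $W(1;\underline1)\simeq\gsl_2$ for $p=3$ and $W(2;\underline1)\simeq\gsl_3$ for $p=2$. Over fields, the automorphisms of these two algebras are well known \cite{St}.

\medskip
{\bf The Jacobian Conjecture}. In \cite{Bav} it is conjectured that the nonzero endomorphisms of $D_n(K)$ are automorphisms. Over $\mathbb C$ this is equivalent to the Jacobian Conjecture \cite{HS}, so it fails for $n\geq3$ by Alp\"oge's counterexample (see \cite{Gao}). Theorem \ref{main} shows that, over any field in which $\nu_n\neq0$, non-invertible Keller endomorphisms are the only source of counterexamples. It does not decide the plane Jacobian Conjecture.

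\section{Proof of Theorem \ref{hom}}

A Witt pair $(A,W)$ is a Witt pair {\em over} a ring $R$ if $A$ is an $R$-algebra on which $W$ acts $R$-linearly. Subalgebras of $W$ are then Lie $R$-subalgebras. Witt pairs of rank $n$ are preserved by base change in $R$ and by localization of $A$.

Elements $x_1,\ldots,x_n\in A$ are {\em coordinates} if the $dx_i$ form a basis of $W^*$. The elements $\der_i$ of the dual basis commute, because their brackets kill every $x_j$. So coordinates define a Lie algebra homomorphism $\iota:D_n(R)\ra W$.

\medskip
{\bf Multiplication by functions in terms of brackets}. In any Lie--Rinehart pair,
\begin{equation}\label{id}
[X,fY]-[fX,Y]=X(f)Y+Y(f)X.
\end{equation}
For a subalgebra $M$ of $W$, let $M_1:=\{X\in M\,|\,[X,W]\subseteq M\}$ be the kernel of the action of $M$ on $W/M$. By (\ref{id}),
\begin{equation}\label{M1}
X,\,fX\in M_1\quad\Longrightarrow\quad X(f)Y+Y(f)X\in M\ \text{ for all }Y\in W.
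\end{equation}

\begin{lemma}\label{part}
Let $(A,W)$ be a Witt pair of rank $n$, where $n\geq2$ or $2\in A^*$.
\begin{enumerate}
\item There are finitely many $X_j\in W$, $f_j\in A$, $S_j\in{\rm End}_A(W)$ such that, for all $h\in A$ and $Y\in W$,
\begin{equation}\label{hY}
hY=\sum_j\big([hX_j,f_jS_jY]-[hf_jX_j,S_jY]\big).
\end{equation}
In particular, $W=[W,W]$.
\item The $X_j$ and $f_jX_j$ lie in a finitely generated additive subgroup $N$ of $W$ with $N\subseteq[N,N]$.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. The expression $T_{X,f}(Y):=X(f)Y+Y(f)X$ is $A$-linear in $X$ and in $Y$. Suppose that the images of the maps $T_{X,f}$ do not generate $W$. Then, for some maximal ideal $\gm$, a nonzero linear form $\omega$ on $W/\gm W$ kills them. As the $df$ generate $W^*$, we get $\theta(X)\omega(Y)+\theta(Y)\omega(X)=0$ for all vectors $X,Y$ and all linear forms $\theta$ on $W/\gm W$. If $n\geq2$, choosing $\omega(Y)=\theta(X)=1$ and $\omega(X)=0$ gives $1=0$. If $n=1$, choosing $\theta=\omega$ gives $2=0$. Both are impossible.

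Since $W$ is finitely generated projective, it follows that $\id=\sum_jT_{X_j,f_j}S_j$ for suitable $X_j,f_j,S_j$. Multiply by $h$ and use (\ref{id}).

2. Let $Y_1,\ldots,Y_t$ generate $W$. Take a finite set $F\subseteq A$ containing $1$, the $f_j$, and coefficients expressing the $X_j$ and $S_jY_l$ in these generators. Let $N$ be generated by the elements $g_1g_2g_3g_4Y_l$ with $g_i\in F$. For $h=g_1g_2$ and $Y=g_3g_4Y_l$, all entries of the brackets in (\ref{hY}) lie in $N$. $\Box$

\begin{lemma}\label{gen}
The following hold in $D_n(R)$ for any ring $R$.
\begin{enumerate}
\item If $n\geq2$, the subalgebra generated by $L_1$ contains $L_d$ for all $d\geq1$.
\item If $n=1$ and $l_d:=x_1^{d+1}\der_1$, then $[l_1,l_{d-1}]=(d-2)l_d$ and $[l_1,l_{d-1}]-[l_2,l_{d-2}]=2l_d$ for $d\geq3$.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. Consider $x^\alpha\der_j$ with $|\alpha|=3$. If $\alpha_j\leq1$, write $x^\alpha=x_ax_bx_c$ with $a,b\neq j$, and take $k\neq c$. Then $x^\alpha\der_j=[x_ax_b\der_k,x_kx_c\der_j]$. The cases $\alpha_j=2,3$ follow from
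$$x_j^2x_k\der_j=[x_jx_k\der_j,x_j^2\der_j],\qquad x_j^3\der_j=[x_j^2\der_k,x_kx_j\der_j]+2x_j^2x_k\der_k\qquad(k\neq j).$$
If $|\alpha|\geq4$, write $x^\alpha=hh'$ with both factors of degree at least $2$. For $k\neq j$, (\ref{id}) gives $x^\alpha\der_j=[h\der_k,x_kh'\der_j]-[x_kh\der_k,h'\der_j]$, and induction applies.

2. Use $[l_a,l_b]=(b-a)l_{a+b}$. $\Box$

\medskip
{\bf Subalgebras complementary to $L_{-1}$}.

\begin{lemma}\label{chart}
Let $M$ be a subalgebra of $D_n(R)$ with $D_n(R)=M\oplus L_{-1}$. After replacing each $x_i$ by $x_i-y_i$ for suitable $y_i\in R$, we have $L_0\subseteq M$ and $\nu_nL_d\subseteq M$ for all $d\geq1$.
\end{lemma}

{\it Proof}. Let $\pi$ be the projection onto $L_{-1}$ along $M$, and define the $y_i$ by $\pi E=\sum y_i\der_i$. After the shift, $E\in M$. Since $Y-\pi Y\in M$ for all $Y$,
\begin{equation}\label{eqv}
\pi[X,Y]=[X,\pi Y]\qquad(X\in M\cap L_0).
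\end{equation}
Taking $X=E$ gives $(d+1)L_d\subseteq M$. So $M$ contains $L_0$, $2L_1$ and $3L_2$.

Suppose that $n\geq3$; we show that $L_1\subseteq M$. By (\ref{eqv}) for the $H_i$, the coefficient of $\der_l$ in $\pi(x^\alpha\der_j)$ is killed by every coordinate of $\alpha-\epsilon_j+\epsilon_l$. Hence, for distinct $i,j,k$, we have $\pi(x_ix_k\der_j)=0$ and $\pi(x_jx_k\der_k)\in R\der_j$. Now apply (\ref{eqv}), in turn, to
$$x_i^2\der_j=[x_i\der_k,x_ix_k\der_j],\quad x_ix_k\der_k=[x_i\der_j,x_jx_k\der_k],\quad x_i^2\der_i=[x_i\der_k,x_kx_i\der_i]+x_ix_k\der_k.$$
It follows that $\pi$ kills these elements too, so $\pi(L_1)=0$.

Let $I$ be the annihilator of $\nu_n$ in $R$. The set $M':=\{X\,|\,\nu_nX\in M\}$ equals $M+ID_n(R)$, so it is a subalgebra. It contains $L_1$, which proves the lemma for $n\geq2$ by Lemma \ref{gen}.(1). If $n=1$, it also contains $L_2$. For $d\geq3$ it contains $(d+1)l_d$ and, by induction and Lemma \ref{gen}.(2), also $(d-2)l_d$ and $2l_d$. Hence it contains $l_d$. $\Box$

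\medskip
Let $(A,W)$ be a Witt pair of rank $n$ over $R$. An {\em isotropy map} is an $R$-linear surjection $\pi:W\ra U$ onto a finitely generated projective $R$-module of rank $n$, whose kernel $M$ is a subalgebra. Such a map splits, so isotropy maps are preserved by base change. We call $\pi$ {\em standard} if there is a map $\s:A\ra R$ with
$$\pi(fX)=\s(f)\pi(X)\qquad(f\in A,\ X\in W).$$
Since $U$ is faithful, $\s$ is then unique and is an $R$-algebra homomorphism.

\begin{lemma}\label{coord}
Suppose that $\nu_n\in R^*$ and that $(A,W)$ has coordinates. If $\pi$ is an isotropy map such that the $\pi(\der_i)$ form a basis of $U$, then $\pi$ is standard.
\end{lemma}

{\it Proof}. Identify $U$ with $\bigoplus R\der_i\subseteq W$. By Lemma \ref{chart}, applied to $\iota^{-1}(M)$, we may assume that $\iota(L_d)\subseteq M$ for all $d\geq0$. Then (\ref{eqv}) holds for $X\in\iota(L_0)$ and all $Y\in W$. Also $\iota(L_1+L_2)\subseteq M_1$, because $W=M+U$.

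Put $\gx:=\sum x_iA$. By (\ref{M1}) with $X=x_ax_b\der_k$ and $f=x_k$,
$$x_ax_b\big(Y+Y(x_k)\der_k\big)\in M\qquad(Y\in W).$$
Take $Y=g\der_i$, with $k\neq i$ if $n\geq2$; if $n=1$, use that $2\in R^*$. This gives $\gx^2W\subseteq M$. For $Y=x_ag\der_i$ we have $[E,Y]=x_aE(g)\der_i\in\gx^2W$, so $\pi Y=0$ by (\ref{eqv}). Thus $\gx W\subseteq M$.

Let $\s(g)$ be the coefficient of $\der_1$ in $\pi(g\der_1)$. Since $[x_1\der_j,g\der_1]\equiv-g\der_j$ modulo $\gx W$, (\ref{eqv}) gives $\pi(g\der_j)=\s(g)\der_j$ for all $j$. If $\s(g)=0$ and $h\in A$, then $M$ contains $[g\der_1,x_1h\der_1]$, which is congruent to $gh\der_1$ modulo $\gx W$. So $\ker\s$ is an ideal. As $\s$ is $R$-linear and $\s(1)=1$, it is an algebra homomorphism, and the lemma follows. $\Box$

\medskip
{\bf Subalgebras of small codimension over a field}. Let $k$ be a field of characteristic $p\geq0$. We use the following observation.

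\smallskip
$(*)$ {\em If a perfect Lie $k$-algebra has no proper subalgebra of codimension less than $n$, then its modules of dimension at most $n$ are trivial.}
\smallskip

Indeed, the stabilizer of a line has codimension less than $n$. So the algebra acts by scalars, and these vanish because it is perfect.

\begin{lemma}\label{count}
Let $M$ be a proper subalgebra of $D_n(k)$ of codimension $c$. Suppose that $c<n$, or that $c=n$ and $\nu_n\in k^*$. Then $c=n$ and $D_n(k)=M\oplus L_{-1}$.
\end{lemma}

{\it Proof}. It suffices to show that $M\cap L_{-1}=0$. Suppose not. After a linear change of variables, $M\cap L_{-1}$ has the basis $\der_1,\ldots,\der_r$ with $r\geq1$. Put $q:=p$ if $p\in\{2,3\}$, and $q:=5$ otherwise. Order $\Z^n$ by total degree and then lexicographically. Write $\delta^\gamma:=\prod_i\ad(\der_i)^{\gamma_i}$.

{\em Case $r<n$}. The elements $x_1^{\gamma_1}\cdots x_r^{\gamma_r}\der_j$ with $0\leq\gamma_i<q$ and $j>r$ are independent modulo $M$. Indeed, if a nontrivial combination lay in $M$, then applying $\delta^\gamma$ for the largest $\gamma$ in it would put a nonzero combination of $\der_{r+1},\ldots,\der_n$ in $M$. Thus
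$$c\geq(n-r)q^r\geq(n-r)(r+1)\geq n.$$
Equality throughout forces $q=2$, $r=1$ and $n=2$, which is excluded.

{\em Case $r=n$}. Let $\alpha$ be the least exponent such that $x^\alpha\der_j\notin M$ for some $j$, and fix such a $j$. If $n\geq2$ then $|\alpha|\leq2$ by Lemma \ref{gen}.(1). If $n=1$ then $c=1$, so $p\neq2,3$, and $|\alpha|\leq3$ by Lemma \ref{gen}.(2).

Assume first that $p\neq2$ or $|\alpha|=1$. Then all $\alpha_i<q$. The elements $x^{\alpha+\gamma}\der_j$ with $0\leq\gamma_i<q-\alpha_i$ are independent modulo $M$. Indeed, applying $\delta^\gamma$ for the largest $\gamma$ in a combination gives a nonzero multiple of $x^\alpha\der_j$ plus smaller terms, and the smaller terms lie in $M$. Thus $c\geq\prod_i(q-\alpha_i)$. This product is at least $2^n$, $3^{n-1}$, $2^{n-1}$ for $q=5,3,2$ respectively, and $n\geq2$ in the last two cases. So it exceeds $n$ unless $n=q=2$, when it equals $n$. Each possibility contradicts the hypothesis.

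It remains to treat $p=2$, $|\alpha|=2$, $n\geq2$. Now $L_0\subseteq M$, and the image $U'$ of $L_1$ in $U:=D_n(k)/M$ is a nonzero $L_0$-module. The weights of $H_1,\ldots,H_n$ are read modulo $2$. A monomial $x_ax_b\der_j$ has weight of the form $\epsilon_l$ unless $a,b,j$ are distinct, and in that case it equals $[x_b\der_j,x_ax_j\der_j]$. So $U'$ contains a nonzero vector $u$ of some weight $\epsilon_l$.

For $m\neq l$, the element $[x_l\der_m,x_m\der_l]=H_l-H_m$ fixes $u$. Hence one of $(x_l\der_m)u$ and $(x_m\der_l)u$ is nonzero, and its weight is $\epsilon_m$. Therefore $\dim U'\geq n$. So $c=n$, $U'=U$, and $n\geq3$ by the hypothesis. Since $[\der_i,L_1]\subseteq L_0\subseteq M$, every $\der_i$ acts as zero on $U$. But each monomial $X\in L_1$ omits some variable $x_i$, and then $X=[\der_i,x_iX]\in M$. This contradicts $U'\neq0$. $\Box$

\begin{lemma}\label{loc}
Let $\pi:W\ra U$ be an $R$-linear surjection whose kernel $M$ is a subalgebra. Let $J$ be an ideal of $A$ with $JW\subseteq M$, and let $S\subseteq A$ be a multiplicative set of units modulo $J$. Then the kernel of the extension $\pi_S:W_S\ra W_S/JW_S=W/JW\ra U$ is a subalgebra of $W_S:=S^{-1}W$.
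\end{lemma}

{\it Proof}. The elements of $S$ are units modulo $J^2$ as well. So $\ker\pi_S$ is the sum of the image of $M$ and $J^2W_S$. Finally, $[W_S,J^2W_S]\subseteq JW_S\subseteq\ker\pi_S$. $\Box$

\begin{proposition}\label{field}
Let $(A,W)$ be a Witt pair of rank $n$ over $k$, where $n\geq2$ or $p\neq2$.
\begin{enumerate}
\item $W$ has no proper subalgebra of codimension less than $n$, and all $W$-modules of dimension at most $n$ are trivial.
\item If $\nu_n\in k^*$, every isotropy map is standard.
\end{enumerate}
\end{proposition}

{\it Proof}. Let $M$ be a proper subalgebra of codimension $c$, where $c<n$, or $c=n$ and $\nu_n\in k^*$. By $(*)$ and Lemma \ref{part}, it suffices to show that $c=n$ and that $W\ra W/M$ is standard.

The subalgebra $M_1$ has finite codimension. By (\ref{hY}), the proper ideal $J:=\{h\in A\,|\,hW\subseteq M\}$ contains every $h$ such that all $hX_j$ and $hf_jX_j$ lie in $M_1$. So $\dim_kA/J<\infty$, and $J$ lies in only finitely many maximal ideals $\gm_1,\ldots,\gm_t$. For each $a$ there are $n$ elements of $A$ whose differentials form a basis of $W^*/\gm_aW^*$, and this property depends only on their classes modulo $\gm_a^2$. By the Chinese Remainder Theorem one $n$-tuple serves for all $a$. Applying Lemma \ref{loc} with $S=A\setminus\bigcup\gm_a$, we may therefore assume that $(A,W)$ has coordinates.

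If $\iota^{-1}(M)\neq D_n(k)$, Lemmas \ref{count} and \ref{coord} give the result. Otherwise $W/M$ is a $D_n(k)$-module, and it is trivial by Lemma \ref{count} and $(*)$. Then $\iota(D_n(k))\subseteq M_1$. By (\ref{M1}), $Y+Y(x_i)\der_i\in M$ for all $Y\in W$ and all $i$. As in the proof of Lemma \ref{coord} this gives $M=W$, a contradiction. $\Box$

\medskip
{\bf Isotropy maps over a ring}.

\begin{theorem}\label{iso}
If $\nu_n$ is not a zero divisor in $R$, then every isotropy map $\pi:W\ra U$ of a Witt pair of rank $n$ over $R$ is standard.
\end{theorem}

{\it Proof}. The map $\pi$ is standard if and only if each $f\in A$ preserves $M=\ker\pi$ and acts on $U$ as a scalar. This condition is local on $\Spec R$. When $U$ is free, it can also be checked after any injective base change. So we may assume that $R$ is local, with maximal ideal $\gq$, and that $\nu_n\in R^*$.

Choose $Y_1,\ldots,Y_n\in W$ lifting a basis of $U$. For $T\in W$ let $\gc(T)\subseteq R$ be the ideal generated by the coordinates of $\pi T$ and of $\pi[T,Y_1],\ldots,\pi[T,Y_n]$. If $\pi T$ and $\pi T'$ have coordinates $t_i$ and $t_i'$, then $[T-\sum t_iY_i,T'-\sum t_i'Y_i]\in M$. Expanding this bracket gives
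\begin{equation}\label{bil}
\pi[T,T']=\sum_it_i'\pi[T,Y_i]-\sum_it_i\pi[T',Y_i]-\sum_{i,l}t_it_l'\pi[Y_i,Y_l]\ \in\ \gc(T)\gc(T')U.
\end{equation}

By Proposition \ref{field}, $\pi$ is standard modulo $\gq$. Let $\gm$ be the kernel of the corresponding homomorphism $A\ra R/\gq$. Then $\pi$ induces an isomorphism $W/\gm W\ra U/\gq U$. Choose $u\in A\setminus\gm$ such that the localization of $(A,W)$ at $u$ has coordinates. Let $\lambda\in R$ be the first coordinate of $\pi(uY_1)$ and put $v:=u-\lambda$. Then $v\in\gm$ and $\lambda\in R^*$. For any ideal $\gb\subseteq\gq$ we have two implications.

(i) {\em If $\pi(v^sW)\subseteq\gb U$ for some $s\geq1$, then $\pi$ is standard modulo $\gb$.} Work over $R/\gb$. The element $u=\lambda+v$ is a unit modulo $J:=v^sA$, so Lemma \ref{loc} extends $\pi$ to the localization at $u$. There the $\der_i$ give a basis of $W/\gm W\simeq U/\gq U$, hence of $U/\gb U$. Lemma \ref{coord} applies.

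(ii) {\em If $\pi$ is standard modulo $\gb$, then $\gc(v^2T)\subseteq\gb$ for all $T\in W$.} Indeed, $u$ then acts on $U/\gb U$ as $\lambda$, so $\pi(vW)\subseteq\gb U$. Moreover, $[v^2T,W]\subseteq vW$.

Consider the finitely generated ideal
$$\ga:=\sum_j\big(\gc(v^2X_j)+\gc(v^2f_jX_j)\big),$$
with $X_j,f_j$ as in Lemma \ref{part}. By (ii), $\ga\subseteq\gq$. By (\ref{hY}) with $h=v^2$ and (\ref{bil}), $\pi(v^2W)\subseteq\ga U$. So $\pi$ is standard modulo $\ga$ by (i), and $\gc(v^2T)\subseteq\ga$ for all $T$ by (ii).

Now use (\ref{hY}) with $h=v^2$ and with $v^2Y$ in place of $Y$. Both entries of every bracket lie in $v^2W$, so (\ref{bil}) gives $\pi(v^4W)\subseteq\ga^2U$. By (i), $\pi$ is standard modulo $\ga^2$, and by (ii), $\ga\subseteq\ga^2$. Nakayama's Lemma gives $\ga=0$. So $\pi$ is standard. $\Box$

\medskip
{\bf Proof of Theorem \ref{hom}}. The pair $(B\otimes_\Z A,B\otimes_\Z W)$ is a Witt pair over $B$. Define $\pi:B\otimes W\ra V$ by $b\otimes X\mapsto b\f(X)$. For $\xi=\sum b_i\otimes T_i$ and $\eta=\sum b_l'\otimes T_l'$,
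\begin{equation}\label{ker}
\pi[\xi,\eta]=[\pi\xi,\pi\eta]-\sum_l(\pi\xi)(b_l')\,\f(T_l')+\sum_i(\pi\eta)(b_i)\,\f(T_i).
\end{equation}
For every ideal $\gb$ of $B$ we have $[\gb V,\gb V]\subseteq\gb V$ and $(\gb V)(B)\subseteq\gb$. Hence $\pi^{-1}(\gb V)$ is a subalgebra. The same holds after localizing $B$.

(i) {\em The image of $\pi$ is $eV$ for an idempotent $e$ such that $eV$ has rank $n$ over $eB$.} This is clear if $n=1$ and $\pi$ is onto. In the other cases we may assume that Lemma \ref{part} applies to $(A,W)$: if $n=1$ then $2\in B^*$, so $\f$ extends to $W[1/2]$.

Localize $B$ at a prime $\gq$, with residue field $k$. By Proposition \ref{field}.(1), the image of $k\otimes W$ in $V/\gq V$ has dimension $n$ or $0$. In the first case $V$ has rank $n$ and $\pi$ is onto, by Nakayama's Lemma.

In the second case $\f(W)\subseteq\gq V$. The operators $\ad\,\f(X)$ then make $V/\gq V$ a $k\otimes W$-module, which is trivial by Proposition \ref{field}.(1). Let $\{\zeta_i\}$ be a basis of $V$. For $\xi=\sum\xi_i\zeta_i\in\f(W)$ we have $\xi_i\in\gq$, and $[\xi,\zeta_l]\in\gq V$ gives $\zeta_l(\xi_i)\in\gq$. Take $N$ as in Lemma \ref{part}.(2), and let $\gc$ be the finitely generated ideal generated by the coordinates of the elements of $\f(N)$. For $\xi,\eta\in\f(N)$,
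$$[\xi,\eta]=\sum_{i,l}\big(\xi_l\zeta_l(\eta_i)\zeta_i-\eta_l\zeta_l(\xi_i)\zeta_i+\xi_l\eta_i[\zeta_l,\zeta_i]\big)\in\gq\gc V.$$
Since $N\subseteq[N,N]$, we get $\gc=\gq\gc$, so $\gc=0$. Thus $\f$ kills all $X_j$ and $f_jX_j$, and $\f=0$ by (\ref{hY}).

Return to the original ring $B$. Consider the primes at which $\pi$ is onto and $V$ has rank $n$, and the primes at which all $\f(X_j)$ and $\f(f_jX_j)$ vanish in the localization of $V$. These are two open sets, and $\pi$ is locally zero on the second. So they are disjoint, and we have shown that they cover $\Spec B$. This proves (i).

(ii) By (i), $eB\otimes W\ra eV$ is an isotropy map over $eB$. Theorem \ref{iso} gives a homomorphism $\s:A\ra eB$ with $\f(fX)=\s(f)\f(X)$. Applying $\f$ to $[X,fY]=X(f)Y+f[X,Y]$ yields
$$\big(\f(X)(\s(f))-\s(X(f))\big)\f(Y)=0\qquad(Y\in W).$$
Derivations kill $e$, so the coefficient lies in $eB$. It is zero because the $\f(Y)$ generate the faithful $eB$-module $eV$. Finally, $eB\otimes_AW\ra eV$ is a surjection of projective modules of rank $n$, hence an isomorphism. $\Box$

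\medskip
{\bf Proof of Corollary \ref{cor}}. 1. If $m<n$ then $e=0$. Let $m=n$. Since $\f$ is $K$-linear, so is $\s$. The identity $\f(X)(\s(f))=\s(X(f))$ says that the tangent map of $\s$ is inverse to the isomorphism $eB\otimes_AW\ra eV$. So $\s$ is \'etale and determines $\f$. Conversely, derivations lift uniquely along an \'etale map, and the lifting preserves brackets.

2. Here $e=1$, so $m=n$. As $W\simeq V$ has no $\nu_n$-torsion, neither has $A$. Theorem \ref{hom} for $\f^{-1}$ gives $\tau:B\ra A$. Then $fX=\f^{-1}\f(fX)=\tau\s(f)X$, so $\tau\s=\id$. Likewise $\s\tau=\id$. $\Box$

\section{Proofs of Theorems \ref{main}, \ref{exc} and \ref{all}}

{\bf The exceptional Lie algebras}. For a prime $p$ dividing $\nu_n$, let $\gog\subseteq D_n(\F_p)$ be the span of
$$\der_1,\,H_1\ \ \text{if }(n,p)=(1,2);\qquad\quad\der_i,\,x_i\der_j,\,x_iE\ \ (1\leq i,j\leq n)\ \ \text{otherwise}.$$
It is a Lie subalgebra. For $(n,p)=(1,3)$ and $(2,2)$ it is the algebra $\mathfrak{pgl}_{n+1}\simeq\gsl_{n+1}$ of projective vector fields. Let $pK=0$ and $Z=K[x_1^p,\ldots,x_n^p]$. The bracket of $D_n(K)$ is $Z$-bilinear, and the listed elements form a $Z$-basis. Hence
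\begin{equation}\label{split}
D_n(K)=Z\otimes_{\F_p}\gog.
\end{equation}

{\bf Proof of Theorem \ref{main}}. $(3\Rightarrow2)$ Let $n\geq2$, and apply Theorem \ref{hom} to an endomorphism $\f$. The idempotent $e\in P_n$ lies in $K$, the map $\s$ is $K$-linear, and $\f(\der_i)(\s(x_j))=e\delta_{ij}$. So, over $eK$, $\s$ is a Keller endomorphism and $\f=\s_*$. Extend $\s$ by the identity over $(1-e)K$.

Let $n=1$, and write $x=x_1$. The same argument applies over $K':=K[1/2]\supseteq K$. It gives an idempotent $e\in K'$ and elements $a,y\in eK'[x]$ such that $ay'=e$ and $\f(x^i\der_1)=ay^i\der_1$. All the $ay^i$ lie in $K[x]$, hence so do their derivatives $b_i$. Since
$$b_0=a',\qquad b_1=a'y+e,\qquad b_2=a'y^2+2y,$$
we get $e=b_1^2-b_0b_2\in K$. So we may assume that $e=1$.

Modulo the nilradical of $K'$, the unit $a$ is a constant and $y\equiv y(0)+a^{-1}x$ modulo $x^3$. The coefficient of $x^2$ in $ay^2$ is then $a^{-1}$. Since $K_{\rm red}\subseteq K'_{\rm red}$, the element $a$ is a unit of $K_{\rm red}[x]$, hence of $K[x]$. Therefore $y=a^{-1}(ay)\in K[x]$, and $x\mapsto y$ is the required Keller endomorphism.

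$(2\Rightarrow1)$ If $\f\in\mG_n(K)$, then $\f=\s_*$ and $\f^{-1}=\tau_*$. As in Corollary \ref{cor}.(2), $\s$ and $\tau$ are mutually inverse.

$(1\Rightarrow3)$ Suppose that $\nu_n$ is a zero divisor. Choose a prime $p$ dividing $\nu_n$ and $0\neq a\in K$ with $pa=0$. By (\ref{split}), $D_n(\F_p[t])$ has an automorphism that fixes $\gog$ and acts on $Z$ by $x_1^p\mapsto x_1^p+t$ and $x_i^p\mapsto x_i^p$ for $i\neq1$. It is the identity modulo $t$.

The ring $\Z[t]/(pt)$ is the fibre product of $\Z$ and $\F_p[t]$ over $\F_p$. So this automorphism and the identity of $D_n(\Z)$ glue to an automorphism over $\Z[t]/(pt)$. Base change along $t\mapsto a$ gives $\theta\in\mG_n(K)$. It fixes all $\der_i$ and $H_i$, but $\theta(x_1^p\der_1)=(x_1^p+a)\der_1$. Hence $\theta\notin G_n(K)$. $\Box$

\medskip
{\bf Proof of Theorem \ref{exc}}. (i) {\em The centroid of $D_n(K)$ is $Z$.} Let $c$ be a $K$-linear map with $c[X,Y]=[cX,Y]=[X,cY]$ for all $X,Y$. The centralizer of $L_{-1}$ is $ZL_{-1}$, so $c\der_1\in ZL_{-1}$. Then $c\der_l=[c\der_1,x_1\der_l]=z\der_l$ for all $l$, where $z:=(c\der_1)(x_1)\in Z$. Replacing $c$ by $c-z$, we may assume that $cL_{-1}=0$. Then $[\der_i,cY]=0$ for all $i$ and $Y$. So $cY\in ZL_{-1}$, and $cY=[cY,E]=[Y,cE]$. Taking $Y=E$ gives $cE=c[E,E]=0$. Hence $c=0$.

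The action on the centroid gives a homomorphism $\mG_n(K)\ra\Aut_K(Z)$. It splits by (\ref{split}), and its kernel is $\Gamma:=\Aut_Z(Z\otimes\gog)$. Let $\theta\in\Gamma$.

(ii) {\em Case $(1,2)$.} The map $\theta$ preserves the derived algebra $Z\der_1$. The relation $[\der_1,H_1]=\der_1$ then shows that $\theta(\der_1)=u\der_1$ and $\theta(H_1)=H_1+z\der_1$, with $u\in Z^*$ and $z\in Z$. Every such pair $(u,z)$ occurs.

(iii) {\em Case $(1,3)$.} We have $M_2(Z)=Z\oplus\gsl_2(Z)$. For $X,Y\in\gsl_2(Z)$, the matrix product is $XY=\frac12[X,Y]+\frac18\kappa(X,Y)$, where $\kappa$ is the Killing form. So $\theta$ extends uniquely to an automorphism of $M_2(Z)$. Conversely, each of these preserves $\gsl_2(Z)=[M_2(Z),M_2(Z)]$.

(iv) {\em Case $(2,2)$.} Extend $\theta$ to $M_3(Z)=Z\oplus\gsl_3(Z)$ by $1\mapsto1$. We claim that, after localizing $Z$ at any prime, $\theta$ is an automorphism or an anti-automorphism of $M_3(Z)$. So let $Z$ be local, and let $e_{ij}$ be the matrix units.

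For $X\in\gsl_3(Z)$ we have $X^2\in\gsl_3(Z)$ and $\ad(X^2)=\ad(X)^2$. The centre of $\gsl_3(Z)$ is zero, so $\theta(X^2)=\theta(X)^2$. The matrices $t_i:=1+e_{ii}$ are the three nonzero diagonal idempotents of trace zero. Their images are commuting idempotents, so they are simultaneously diagonalizable. After a conjugation, $\theta$ fixes each $t_i$, and hence preserves each weight space $Ze_{ij}\oplus Ze_{ji}$.

Write $\theta(e_{ij})=ae_{ij}+be_{ji}$. Then $ab=0$, since $e_{ij}^2=0$, and one of $a,b$ is a unit. So the other is zero. Composing with transposition if necessary, assume that $\theta(e_{12})\in Z^*e_{12}$. The relations
$$[e_{12},e_{13}]=0\neq[e_{12},e_{31}],\qquad[e_{13},e_{23}]=0\neq[e_{13},e_{32}]$$
force $\theta(e_{13})\in Z^*e_{13}$ and then $\theta(e_{23})\in Z^*e_{23}$. After a diagonal conjugation, $\theta$ fixes $e_{12}$ and $e_{23}$. Since $[e_{12},e_{21}]=t_3$ and $[e_{23},e_{32}]=t_1$, it also fixes $e_{21}$ and $e_{32}$. These four elements generate $\gsl_3(Z)$, which proves the claim.

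Each of the two alternatives is given by finitely many equations, so it holds on an open subset of $\Spec Z$. These two subsets partition $\Spec Z$, and the idempotents of $Z$ lie in $K$. Hence $\Gamma=\PGL_3(Z)\rtimes C$. $\Box$

\medskip
{\bf Proof of Theorem \ref{all}}. 1. Let $\theta\in\mG_n(K)$ and $B:=P_n$. By (\ref{ker}), the map
$$\pi:D_n(B)=B\otimes_KD_n(K)\ra D_n(K),\qquad b\otimes X\mapsto b\theta(X),$$
is an isotropy map over $B$. It suffices to show that $\pi$ is standard modulo $IB$. Indeed, step (ii) of the proof of Theorem \ref{hom}, applied to $\theta$ and $\theta^{-1}$, then shows that $\theta$ reduces to an element of $G_n(K/I)$.

We may assume that $K$ is local, with maximal ideal $\gm$. Put $R:=B_{\gm B}$. A polynomial with a unit coefficient is not a zero divisor, so the maps $K\ra R$ and $B/IB\ra R/IR$ are injective. Hence we may work over $R$. By flatness, $IR$ is the annihilator of $\nu_n$ in $R$. Let $M\subseteq D_n(R)$ be the kernel of $\pi$, and let $\overline M$ be its reduction to the residue field of $R$. Since $\theta(\der_1)$ is nonzero modulo $\gm$, we have $\der_1\notin\overline M$.

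If $\overline M\cap L_{-1}=0$, then $D_n(R)=M\oplus L_{-1}$, and $\pi$ is standard modulo $IR$ by Lemma \ref{chart}.

Otherwise $n=2$, and after a linear change of variables over $R$ the space $\overline M\cap L_{-1}$ is spanned by $\der_1$. As in the case $r<n$ of Lemma \ref{count}, $\der_2$ and $x_1\der_2$ are independent modulo $\overline M$. So they form a basis of $D_2(R)/M$. Then $M$ contains elements
$$\der_1+(a+bx_1)\der_2\qquad\text{and}\qquad(x_1^2+cx_1+d)\der_2\qquad(a,b,c,d\in R),$$
and hence their bracket $(2x_1+c)\der_2$. Therefore $2=0$ in $R$. So $I=K$, and there is nothing to prove.

2. The elements of $\ker\rho$ are the automorphisms $\id+\eta$, where $\eta:D_n(K)\ra ID_n(K)$ is $K$-linear. Such an $\eta$ factors through $D_n(K/\nu_nK)$. The condition $\eta[X,Y]=[\eta X,Y]+[X,\eta Y]+[\eta X,\eta Y]$ and the composition law involve only the structure of $I$ as a non-unital $K/\nu_nK$-algebra. This structure is the same for $K$ and for $\widetilde K$.

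3. An endomorphism of $P_n$ that is invertible modulo a nil ideal of $K$ is invertible. So, if $I$ is nil, $G_n(K)\ra G_n(K/I)$ is onto. If $I\cap\nu_nK=0$, then $K$ is the fibre product of $K/I$ and $K/\nu_nK$ over $K/(I+\nu_nK)$. The same holds for $D_n$ and for $\mG_n$, and statement 1 applies. Finally, $(I\cap\nu_nK)^2=0$, so this intersection is zero when $K$ is reduced. $\Box$

\end{document}
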